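\documentclass[a4paper, 10pt, parskip=half]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\defs}{\coloneqq}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\ombar}{\overline{\Omega}}
\renewcommand{\paragraph}[1]{\textbf{#1.}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\setkomafont{title}{\normalfont \Large}
\title{A short proof of finite-time blow-up in a planar Keller--Segel system with a spatially dependent logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
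\maketitle

\begin{abstract}
  \noindent
  In a disk $\Omega = B_R(0) \subset \R^2$ and under Neumann boundary conditions, we consider
  \begin{align} \tag{$\star$}
    \begin{cases}
      u_t = \Delta u - \nabla \cdot (u \nabla v) + \kappa(|x|) u - \mu(|x|) u^p, \\
      0   = \Delta v - \frac{1}{|\Omega|} \intom u + u,
    \end{cases}
  \end{align}
  where $p \ge 1$, $\kappa \ge 0$ is nonincreasing and $\mu \ge 0$ is nondecreasing with $\mu(r) \le \mu_1 r^{2p-2}$.
  By a theorem of Fuest, sufficiently concentrated, radially decreasing initial data of any mass above $8\pi$ lead to finite-time blow-up.\\[5pt]
  We give a short proof of this theorem in two steps.
  Testing with a fixed Gaussian yields a Riccati inequality with threshold $8\pi$,
  and comparing the values of $u$ at two radii shows that the degradation is at most linear.
  The coefficients only need to be continuous, and concentrating any amount of mass larger than $8\pi$ suffices.\\[5pt]
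  \textbf{AMS Classification (2020):} 35B44 (primary); 35B50, 35K55, 92C17 (secondary)
\end{abstract}

\section{Introduction}
Cells which follow a signal produced by themselves tend to aggregate, while mortality due to crowding works against this.
In a heterogeneous habitat, the outcome of this competition may differ from place to place.
Both mechanisms are present in the Keller--Segel system (\cite{KS}) with logistic source,
\begin{align} \label{prob:pe}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v) + \kappa u - \mu u^p, \\
    0   = \Delta v - v + u,
  \end{cases}
\end{align}
and in its simplification in the spirit of J\"ager and Luckhaus (\cite{JL}),
where the term $-v$ is replaced by the negative of the spatial mean of $u$.

For $\kappa = \mu = 0$, radial solutions in a disk can blow up if their mass exceeds $8\pi$,
and they are global if it is smaller (\cite{Nagai}).
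For constant $\mu > 0$ and $p = 2$, planar solutions of \eqref{prob:pe} are always global (\cite{TW}).
In dimensions three and higher, on the other hand, blow-up is known to be compatible with superlinear degradation
(\cite{W11, W18, BFL, F21}).

If $\mu \ge 0$ varies in space and $p = 2$, then planar solutions of \eqref{prob:pe} can blow up only at zeros of $\mu$ (\cite{BFLM}).
For the J\"ager--Luckhaus variant, Fuest (\cite{F20}) showed that blow-up does occur, for every $p \ge 1$,
when $\mu$ vanishes to sufficiently high order at the center of a disk.
The purpose of this note is to simplify the proof of that result.

\paragraph{Main result}
Throughout, $R > 0$ and $\Omega \defs B_R(0) \subset \R^2$, and we study
\begin{align} \label{prob:p} \tag{P}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v) + \kappa(|x|) u - \mu(|x|) u^p & \text{in $\Omega \times (0, T)$}, \\
    0   = \Delta v - \frac{m(t)}{|\Omega|} + u, \quad m(t) \defs \intom u(\cdot, t) & \text{in $\Omega \times (0, T)$}, \\
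    \partial_\nu u = \partial_\nu v = 0 & \text{on $\partial \Omega \times (0, T)$}, \\
    u(\cdot, 0) = u_0 & \text{in $\Omega$}.
  \end{cases}
\end{align}

\begin{theorem} \label{th:main}
  Let $p \ge 1$, $\alpha \ge 2(p-1)$ and $\mu_1 > 0$. Assume that $\kappa, \mu \in C^0([0, R])$ are nonnegative, that
  \begin{align} \label{eq:coeff}
    \kappa \text{ is nonincreasing}, \quad
    \mu \text{ is nondecreasing} \quad \text{and} \quad
    \mu(r) \le \mu_1 r^\alpha \text{ for all } r \in [0, R].
  \end{align}
  Then for all $m_0 > 8\pi$ and all $\tilde m \in (8\pi, m_0)$ one can find $r_1 \in (0, R)$ with the following property.
  Whenever
  \begin{align} \label{eq:u0}
    u_0 \in C^0(\ombar) \text{ is nonnegative, radial and radially nonincreasing with } \intom u_0 = m_0
  \end{align}
  and
  \begin{align} \label{eq:conc}
    \int_{B_{r_1}(0)} u_0 \ge \tilde m,
  \end{align}
  there are $\tmax \in (0, 1)$ and a classical solution $(u, v)$ of \eqref{prob:p} in $\Omega \times (0, \tmax)$ with
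  \begin{align} \label{eq:blow_up}
    \limsup_{t \nearrow \tmax} \|u(\cdot, t)\|_{L^\infty(\Omega)} = \infty.
  \end{align}
\end{theorem}

\begin{remark}
  Theorem~\ref{th:main} contains \cite[Theorem~1.1]{F20}.
  There, $\kappa$ and $\mu$ are additionally required to belong to $C^1((0, R))$,
  and the conclusion is obtained for some $\tilde m \in (0, m_0)$.
  The proof in \cite{F20} needs $\tilde m > \sqrt{8 \pi m_0}$.
\end{remark}

\paragraph{Plan of the paper}
The proof in \cite{F20} passes to a degenerate nonlocal equation for $w(s, t) = \int_0^{\sqrt s} \rho u(\rho, t) \diff\rho$
and, following \cite{W19}, estimates the four terms in the derivative of $\int_0^{s_0} (s_0 - s)^\beta w(s, t) \diff s$.
The value $8\pi$ emerges in the limit $\beta \to \infty$, and seven parameters have to be adjusted to each other.
Radial monotonicity of $u$ is obtained from the equation for $u_r$,
which calls for approximation of the data, higher regularity, a bound for $v_{rr}$ and a comparison principle with singular coefficients.
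We are not aware of another proof of the planar theorem; the higher-dimensional results in \cite{BFL, F21} also rest on moments of $w$.

Here we work with $u$ itself. For one large number $a$, we show that
\begin{align*}
  \phi(t) \defs \intom \ure^{-a|x|^2} u(x, t) \diff x
  \qquad \text{satisfies} \qquad
  \phi' \ge \frac{a}{2\pi} \phi \, (\phi - 8\pi) - K \phi,
\end{align*}
with $K$ independent of $a$.
The Gaussian is chosen because the positive part of its Laplacian absorbs the term caused by $\frac{m(t)}{|\Omega|}$,
while the boundary integral has a favorable sign (Lemma~\ref{lm:phi}).
To see that $u$ stays radially nonincreasing, we maximize the difference of its values at two radii (Lemma~\ref{lm:mono}).
The drift term vanishes at both of them, so that the equation need not be differentiated and no estimate for $v$ is required.

These devices have precedents.
Testing with a fixed weight goes back to Kaplan (\cite{Kaplan}).
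For the system without source in the whole space, Biler, Karch and Zienkiewicz (\cite[Section~2]{BKZ})
derived a Riccati inequality with threshold $8\pi$ for a compactly supported weight,
and the estimate \eqref{eq:square} below is theirs.
In the same setting, Biler and Zienkiewicz (\cite{BZ}) used the backward heat kernel as a weight.
Doubling the space variable is a method of Kruzhkov (see \cite{AC}),
which Kim and Yao (\cite{KY}) applied to radial monotonicity in Keller--Segel models with degenerate diffusion.
Finally, the idea of controlling the degradation by the bound $u \le C|x|^{-2}$ (Lemma~\ref{lm:linear}) is due to \cite{F20}.
Our contribution is to adapt these tools to \eqref{prob:p} and to combine them.

The entire blow-up argument is contained in Section~\ref{sec:blow_up}.
Section~\ref{sec:local} only supplies the routine proof of local existence.

\section{Preliminaries}
Radial functions are regarded as functions of $r = |x|$ where convenient.
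We start with the usual statement on local solvability.

\begin{lemma} \label{lm:local}
  Let $p \ge 1$ and $\kappa, \mu \in C^0([0, R])$, and let $u_0 \in C^0(\ombar)$ be nonnegative and radial.
  Then there are $\tmax \in (0, \infty]$ and a radial classical solution of \eqref{prob:p} with
  \begin{align*}
    0 \le u \in C^0(\ombar \times [0, \tmax)) \cap C^{2, 1}(\ombar \times (0, \tmax))
    \quad \text{and} \quad
    v \in C^{2, 0}(\ombar \times [0, \tmax))
  \end{align*}
  such that \eqref{eq:blow_up} holds if $\tmax < \infty$.
\end{lemma}

From here until the end of Section~\ref{sec:blow_up}, let $p, \alpha, \mu_1, \kappa, \mu$ and $m_0$ be as in Theorem~\ref{th:main},
let $u_0$ satisfy \eqref{eq:u0}, and let $(u, v)$ and $\tmax$ be given by Lemma~\ref{lm:local}. We abbreviate
\begin{align} \label{eq:const}
  \hat T \defs \min\{1, \tmax\}, \qquad
  M \defs m_0 \ure^{\kappa(0)} \qquad \text{and} \qquad
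  K \defs \mu_1 R^{\alpha - 2(p-1)} \Big( \frac{M}{\pi} \Big)^{p-1}.
\end{align}
Note that $M$ and $K$ do not depend on the choice of $u_0$.
Integrating the first equation in \eqref{prob:p} gives $m' \le \kappa(0) m$, and therefore
\begin{align} \label{eq:mass}
  m(t) \le M \quad \text{for all $t \in [0, \hat T)$}.
\end{align}

\section{Concentrating more mass than $8\pi$ enforces blow-up} \label{sec:blow_up}

\subsection{The Gaussian moment $\phi$}
\begin{lemma} \label{lm:phi}
  Let $a \ge \frac{M}{4|\Omega|}$ and $g(x) \defs \ure^{-a|x|^2}$.
  Then $\phi(t) \defs \intom g u(\cdot, t)$ defines a function $\phi \in C^0([0, \hat T)) \cap C^1((0, \hat T))$ with
  \begin{align*}
    \phi' \ge \frac{a}{2\pi} \phi^2 - 4a \phi - \intom g \mu u^p \quad \text{in $(0, \hat T)$}.
  \end{align*}
\end{lemma}
\begin{proof}
  The regularity of $\phi$ is inherited from $u$.
  Fix $t \in (0, \hat T)$ and put $U(r) \defs \int_{B_r(0)} u(\cdot, t)$.
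  Integrating the second equation in \eqref{prob:p} over $B_r(0)$ gives $2\pi r v_r = \frac{m(t)}{|\Omega|} \pi r^2 - U$.
  Since $g_r = -2arg$ and $\Delta g = (4a^2r^2 - 4a) g$, we obtain
  \begin{align*}
    \Delta g + \nabla g \cdot \nabla v
    = \left[ \frac{a}{\pi} U - 4a + a r^2 \Big( 4a - \frac{m(t)}{|\Omega|} \Big) \right] g
    \ge \Big( \frac{a}{\pi} U - 4a \Big) g
  \end{align*}
  by \eqref{eq:mass} and the choice of $a$.
  We multiply the first equation by $g$ and integrate by parts. As $\partial_\nu g \le 0$ and $\kappa \ge 0$,
  \begin{align*}
    \phi'
    &= \intom u \, (\Delta g + \nabla g \cdot \nabla v) - \int_{\partial\Omega} u \, \partial_\nu g + \intom g \, (\kappa u - \mu u^p) \\
    &\ge \frac{a}{\pi} \intom g u U - 4a \phi - \intom g \mu u^p.
  \end{align*}
  The function $G(r) \defs \int_{B_r(0)} g u(\cdot, t)$ is nondecreasing, and $G \le U$ because $g \le 1$. Hence
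  \begin{align} \label{eq:square}
    \intom g u U = \int_0^R G' U \diff r \ge \int_0^R G' G \diff r = \frac12 \phi^2,
  \end{align}
  which completes the proof.
\end{proof}

\subsection{The degradation term}
To estimate the remaining integral, we show that the monotonicity of $u_0$ persists.

\begin{lemma} \label{lm:mono}
  For each $t \in [0, \tmax)$, the function $u(\cdot, t)$ is radially nonincreasing.
\end{lemma}
\begin{proof}
  Let $T \in (0, \tmax)$ and choose $L > \kappa(0) + 2 \max_{\ombar \times [0, T]} u$.
  Suppose that the maximum of
  \begin{align*}
    \ure^{-Lt} \big( u(\sigma, t) - u(\rho, t) \big)
    \qquad \text{over} \qquad 0 \le \rho \le \sigma \le R, \quad 0 \le t \le T
  \end{align*}
  is positive, and let $(\rho, \sigma, t)$ be a point where it is attained.
  Then $A \defs u(\rho, t) < B \defs u(\sigma, t)$. In particular $\rho < \sigma$, and $t > 0$ by \eqref{eq:u0}.

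  Thus, relative to $[0, R]$, the function $u(\cdot, t)$ has a local minimum at $\rho$ and a local maximum at $\sigma$.
  Since $u_r(0, t) = u_r(R, t) = 0$, the derivative $u_r$ vanishes at both points even if they are endpoints,
  and Taylor's formula gives $u_{rr}(\sigma, t) \le 0 \le u_{rr}(\rho, t)$.
  Where $u_r = 0$, we have $\Delta u = u_{rr}$ if $r > 0$ and $\Delta u = 2u_{rr}$ if $r = 0$.
  Hence $\Delta u(\sigma, t) \le 0 \le \Delta u(\rho, t)$.

  Maximality with respect to time and the equation
  \begin{align*}
    u_t = \Delta u - u_r v_r + u^2 - \frac{m(t)}{|\Omega|} u + \kappa u - \mu u^p,
  \end{align*}
  which holds up to the boundary by continuity, now yield
  \begin{align*}
    L (B - A)
    &\le u_t(\sigma, t) - u_t(\rho, t) \\
    &\le B^2 - A^2 - \frac{m(t)}{|\Omega|} (B - A) + \big( \kappa(\sigma) B - \kappa(\rho) A \big) - \big( \mu(\sigma) B^p - \mu(\rho) A^p \big) \\
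    &\le \big( A + B + \kappa(0) \big) (B - A).
  \end{align*}
  In the last step we used $0 \le A < B$, $\kappa(\sigma) \le \kappa(\rho) \le \kappa(0)$ and $0 \le \mu(\rho) \le \mu(\sigma)$.
  This contradicts the choice of $L$.
\end{proof}

\begin{lemma} \label{lm:linear}
  With $K$ as in \eqref{eq:const}, we have $\mu u^p \le K u$ in $(0, R) \times (0, \hat T)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lm:mono} and \eqref{eq:mass}, $\pi r^2 u(r, t) \le \int_{B_r(0)} u(\cdot, t) \le M$.
  Hence \eqref{eq:coeff} and $\alpha \ge 2(p-1)$ imply
  $\mu(r) u^{p}(r, t) \le \mu_1 r^{\alpha - 2(p-1)} (\frac{M}{\pi})^{p-1} u(r, t) \le K u(r, t)$.
\end{proof}

\subsection{Conclusion. Proof of Theorem~\ref{th:main}}
\begin{proof}[Proof of Theorem~\ref{th:main}]
  As $\tilde m > 8\pi$, we can first fix $a \ge \frac{M}{4|\Omega|}$ so large and then $r_1 \in (0, R)$ so small that
  \begin{align*}
    \ell \defs 8\pi + \frac{2\pi (K + 1)}{a} < \ure^{-a r_1^2} \, \tilde m.
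  \end{align*}
  Neither choice depends on $u_0$. If $u_0$ satisfies \eqref{eq:conc}, then $\phi(0) \ge \ure^{-a r_1^2} \tilde m > \ell$.
  Since $\frac{a}{2\pi} = \frac{4a + K + 1}{\ell}$, Lemma~\ref{lm:phi} and Lemma~\ref{lm:linear} give
  \begin{align*}
    \phi' \ge \frac{a}{2\pi} \phi^2 - (4a + K) \phi
    = \frac{\phi^2}{\ell} + (4a + K) \, \phi \, \Big( \frac{\phi}{\ell} - 1 \Big)
    \quad \text{in $(0, \hat T)$}.
  \end{align*}
  Thus $\phi$ increases as long as $\phi > \ell$, so that $\phi > \ell$ and $\phi' \ge \phi^2 / \ell$ in all of $(0, \hat T)$.
  Integrating, we find
  \begin{align*}
    0 < \frac{1}{\phi(t)} \le \frac{1}{\phi(0)} - \frac{t}{\ell} \quad \text{for all $t \in (0, \hat T)$}.
  \end{align*}
  Therefore $\min\{1, \tmax\} = \hat T \le \ell / \phi(0) < 1$.
  This means that $\tmax < 1$, and Lemma~\ref{lm:local} yields \eqref{eq:blow_up}.
\end{proof}

\section{Notes on local solvability} \label{sec:local}
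Statements like Lemma~\ref{lm:local} are standard (see \cite{TW}) and are usually quoted without proof, as in \cite{F20}.
We include the argument because Schauder estimates do not apply directly to coefficients which are merely continuous.

Let $X$ and $Y$ be the spaces of radial functions in $C^0(\ombar)$ and $C^1(\ombar)$, respectively. We use two textbook facts.
\begin{itemize}
  \item[(a)]
    The Laplacian with domain $\{z \in \bigcap_{q < \infty} W^{2, q}(\Omega) : \Delta z \in C^0(\ombar), \ \partial_\nu z = 0\}$
    generates a strongly continuous analytic semigroup on $C^0(\ombar)$ (\cite[Section~3.1.5]{Lunardi}).
    This semigroup commutes with rotations and satisfies
    $\|\ure^{t\Delta} f\|_X \le \|f\|_X$ and $\|\ure^{t\Delta} f\|_Y \le c \, t^{-1/2} \|f\|_X$ for $f \in X$ and $t \in (0, 1]$.
  \item[(b)]
    If $u_0 \in X$ and $f \in L^1((0, T); X)$ is locally H\"older continuous on $(0, T]$, then
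    $u(t) = \ure^{t\Delta} u_0 + \int_0^t \ure^{(t-s)\Delta} f(s) \diff s$ belongs to $C^1((0, T); X)$,
    takes values in the above domain for $t \in (0, T)$ and solves $u' = \Delta u + f$ (\cite[Chapter~4, Corollary~3.3]{Pazy}).
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lm:local}]
  If $z \in Y$ and $\Delta z = h \in X$, then $z_r = \frac1r \int_0^r \rho h(\rho) \diff\rho$.
  So $\frac{z_r}{r}$ and $z_{rr} = h - \frac{z_r}{r}$ are continuous and both tend to $\frac{h(0)}{2}$ as $r \searrow 0$. Consequently,
  \begin{align} \label{eq:radial}
    z \in C^2(\ombar) \quad \text{and} \quad \|\nabla z\|_{C^1(\ombar)} \le C \|h\|_X.
  \end{align}
  For $z \in X$ with mean $\overline z$, let $V[z]$ be the radial solution of $\Delta V = \overline z - z$ with $\partial_\nu V = 0$ and mean zero.
  By \eqref{eq:radial}, $V \colon X \to C^2(\ombar)$ is a bounded linear map. Hence
  \begin{align*}
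    F(z) \defs -\nabla z \cdot \nabla V[z] + z (z - \overline z) + \kappa z - \mu |z|^{p-1} z
  \end{align*}
  maps $Y$ into $X$, vanishes at $0$ and, whenever $\|z\|_X, \|\tilde z\|_X \le \Lambda$, satisfies
  \begin{align} \label{eq:lip}
    \|F(z) - F(\tilde z)\|_X \le C_\Lambda \big( \|z - \tilde z\|_Y + \|\tilde z\|_Y \|z - \tilde z\|_X \big).
  \end{align}

  For $T \in (0, 1]$ and $\Lambda \ge (1 + c) \|u_0\|_X + 1$, consider the set of all $u \in C^0([0, T]; X) \cap C^0((0, T]; Y)$ with
  $N(u) \defs \sup_{0 < t \le T} (\|u(t)\|_X + \sqrt t \|u(t)\|_Y) \le \Lambda$.
  On this set, \eqref{eq:lip} gives $\|F(u(s)) - F(\tilde u(s))\|_X \le C_\Lambda (1 + \Lambda) s^{-1/2} N(u - \tilde u)$.
  Because of (a) and $\int_0^t (t-s)^{-1/2} s^{-1/2} \diff s = \pi$, the map
  \begin{align*}
    u \mapsto \ure^{t\Delta} u_0 + \int_0^t \ure^{(t-s)\Delta} F(u(s)) \diff s
  \end{align*}
  has Lipschitz constant at most $C_\Lambda' \sqrt T$ with respect to $N$, and it sends $0$ to a function of norm at most $\Lambda - 1$.
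  For small $T = T(\Lambda)$, it is thus a contraction of this set into itself and has a unique fixed point $u$.

  By (a) and analyticity, for $0 < t < t + \tau \le 1$,
  \begin{align*}
    \|(\ure^{(t+\tau)\Delta} - \ure^{t\Delta}) f\|_Y
    \le C \min\{t^{-1/2}, \tau t^{-3/2}\} \|f\|_X
    \le C \tau^{1/4} t^{-3/4} \|f\|_X.
  \end{align*}
  Inserting this and $\|F(u(s))\|_X \le C s^{-1/2}$ into the fixed point equation shows that $u \colon (0, T] \to Y$ is locally H\"older continuous.
  By \eqref{eq:lip}, so is $F(u) \colon (0, T] \to X$.
  Now (b) gives $u_t, \Delta u \in C^0((0, T); X)$, and \eqref{eq:radial} yields $u \in C^{2, 1}(\ombar \times (0, T))$.

  With $v \defs V[u]$, the function $u$ solves the linear Neumann problem for
  $u_t = \Delta u - \nabla v \cdot \nabla u + (u - \overline u + \kappa - \mu |u|^{p-1}) u$, whose coefficients are bounded.
  So $u \ge 0$ by the maximum principle, and $(u, v)$ solves \eqref{prob:p}.
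  Since $T$ depends only on an upper bound for $\|u_0\|_X$, the solution can be continued for as long as $u$ remains bounded.
\end{proof}

\end{document}
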